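\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\capp}{\operatorname{Cap}_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[A short proof of Brunn--Minkowski for $p$-capacity]
{A short proof of the Brunn--Minkowski theorem for
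\texorpdfstring{$p$}{p}-capacity of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akman has shown that $p$-capacity satisfies the Brunn--Minkowski
inequality on all nonempty compact subsets of $\R^n$, and that sets of
positive capacity give equality exactly when their fillings are convex
and homothetic. We give a shorter and more elementary proof of both
statements for all $n\geq2$ and $1<p<\infty$. The inequality follows
from a classical maximum principle in three points. For equality we
follow the gradient lines of the potentials inward from infinity.
These lines meet no critical point and carry all of the energy, so the
potentials coincide. The proof uses no viscosity solutions, no
blow-up at boundary points, and no earlier theorem for convex bodies.
\end{abstract}
\maketitle

\section{Introduction}

For nonempty compact sets $E_1,E_2\subset\R^n$, the Brunn--Minkowski
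inequality bounds the volume of $\la E_1+(1-\la)E_2$ from below in terms
of the volumes of $E_1$ and $E_2$; see \cite{G}. Its analogues for
capacity were long known mainly for convex sets. The Newtonian and
logarithmic inequalities are due to Borell \cite{B1,B2}, and the
Newtonian equality case to Caffarelli, Jerison, and Lieb \cite{CJL}.
For the $p$-Laplacian, convex bodies were treated by Colesanti and
Salani \cite{CS} when $1<p<n$ and by Colesanti and Cuoghi \cite{CC} when
$p=n$. The papers \cite{AGHLV,ALSV} cover more general operators and the
range $p>n$. An early nonconvex result is Pommerenke's inequality for
planar continua \cite{P}.

Akman \cite{A} recently removed convexity altogether, and Clark and
Laugesen \cite{CL} have adapted that method to Riesz capacities. The
purpose of this article is to give a simpler proof of the main theorem
of \cite{A}. In its statement, $\capp$ is the variational capacity,
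$\cC_p$ is the capacity given by the Green's function when $p\geq n$,
and $\Phi_p$ is the version of either that scales like a length. The
filling $\hat E$ is the complement of the unbounded component of
$\R^n\setminus E$. Section~\ref{sec:notation} contains the definitions.

\begin{mytheorem}[Akman]\label{thmA}
Suppose that $n\geq2$, that $E_1,E_2\subset\R^n$ are compact and
nonempty, and that $0\leq\la\leq1$. Put $E_0=\la E_1+(1-\la)E_2$.
\begin{itemize}
\item[(a)] For $1<p<n$,
\[
\capp(E_0)^{\frac1{n-p}}\geq
\la\capp(E_1)^{\frac1{n-p}}+(1-\la)\capp(E_2)^{\frac1{n-p}}.
\]
\item[(b)] For $n$-regular $E_1$ and $E_2$,
\[
\cC_n(E_0)\geq\la\,\cC_n(E_1)+(1-\la)\,\cC_n(E_2).
\]
\item[(c)] For $n<p<\infty$,
\[
\cC_p(E_0)^{\frac1{p-n}}\geq
\la\,\cC_p(E_1)^{\frac1{p-n}}+(1-\la)\,\cC_p(E_2)^{\frac1{p-n}}.
\]
\item[(d)] Let $1<p<\infty$ and $0<\la<1$, and let $\Phi_p(E_1)$ and
$\Phi_p(E_2)$ be positive. The identity
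\[
\Phi_p(E_0)=\la\Phi_p(E_1)+(1-\la)\Phi_p(E_2)
\]
holds exactly when $\hat E_1$ is convex and $\hat E_2=\rho\hat E_1+a$
for some $\rho>0$ and $a\in\R^n$.
\end{itemize}
\end{mytheorem}

\begin{remark}
We prove the inequality for $\Phi_p$ on all nonempty compact sets. At
$p=n$ this is the outer capacity form \cite[Theorem~B(c)]{A} of part
(b). The condenser formula and the equality cases of zero capacity,
which are also in \cite{A}, are not part of Theorem~\ref{thmA} and are
not treated here.
\end{remark}

The potential of a nonconvex set can have critical points, where the
equation degenerates, and it can be discontinuous at irregular boundary
points. In \cite{A} the inequality is obtained through the equivalence of
viscosity and weak solutions \cite{JLM}. Equality is the harder part.
There the convex equality theorems \cite{CS,ALSV} show that the distant
level sets of the three potentials agree, and the common level set is
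moved inward until it first touches one of the compact sets. To rule out
a premature contact at an irregular point, the potentials are blown up
to a tangent cone. That analysis draws on the Kellogg property, boundary
Carleson estimates, weak continuity of Riesz measures, and renormalized
solutions.

Our main change is to move along single gradient lines instead of moving
whole level sets. Wherever the three potentials agree, their level
surfaces are locally convex, so the length of the gradient cannot
decrease as a gradient line runs inward. Each line therefore reaches one
of the sets without meeting a critical point, and the potentials agree
along it by analyticity. Conservation of flux shows that the region
swept out by these lines contains all the energy of each potential.
Hence the potentials agree almost everywhere
(Proposition~\ref{prop:flow}), and no individual boundary point has to
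be examined.

There are three further simplifications. In the comparison of potentials
we let the point $x_0$ differ slightly from $\la x_1+(1-\la)x_2$. This
produces tangent balls at all three points, so that ordinary calculus
applies there (Proposition~\ref{prop:comparison}). The equality case of
the same calculation identifies the potentials near infinity, which
replaces the convex equality theorems. Finally, a reflection gives the
asymptotics of the potentials for all $p$ at once.

Much of the framework comes from earlier work. The pointwise comparison
and the calculation in Lemma~\ref{lem:contact} go back to Gabriel
\cite{Ga}, Lewis \cite{L}, and Borell \cite{B1}. Deducing homothety from
equality in such a calculation, and continuing it analytically, is the
plan of \cite{CJL,CS}. From \cite{A} we take the approximation by closed
neighbourhoods, the inclusion \eqref{eq:fill}, the use of Hopf's lemma
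against critical points, and the plan of starting at infinity and
continuing only where the gradient is nonzero. Maximizing over small
balls is a device of Caffarelli \cite{Ca} and of Armstrong and Smart
\cite{AS}. The reflection is Alexandrov's, in a form used by Aronson and
Caffarelli \cite{AC}, and the rescaling at infinity is as in \cite{KV}.
Monotonicity of the speed along gradient lines is familiar for convex
rings, see \cite{L,LL}, and integration over tubes of such lines is the
idea behind extremal length \cite{Z}. No result of \cite{A} is used in
the proofs.

After the definitions in Section~\ref{sec:notation}, we construct the
potentials in Section~\ref{sec:exterior}. Parts (a)--(c) are proved in
Section~\ref{sec:inequality} and part (d) in Section~\ref{sec:equality}.

\section{Notation and capacities}\label{sec:notation}

Throughout, $n\geq2$, $1<p<\infty$, and $\xi=(p-n)/(p-1)<1$. Compact
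sets are nonempty. We write $B_s=B(0,s)$ for open balls, $\sigma$ for
the area of the unit sphere, and $D^2u[h]=\langle D^2u\,h,h\rangle$.
A $p$-harmonic function is a continuous weak solution of
$\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0$.

For compact $E$, let $\Om_E$ be the unbounded component of
$\R^n\setminus E$, and put $\hat E=\R^n\setminus\Om_E$ and
$E_\de=E+\bar B_\de$. Note that $\partial\hat E=\partial\Om_E\subset E$.
Filling is monotone and idempotent, and commutes with translations and
dilations. Thus $\hat E+z\subset\widehat{E+E'}$ for each $z\in E'$.
Applying this to each summand in turn gives
\begin{equation}\label{eq:fill}
\hat E+\hat{E'}\subset\widehat{E+E'}.
\end{equation}

The set $E$ is \emph{$p$-regular} if $\hat E$ is $p$-thick at every
point of $\partial\hat E$, that is, if its Wiener integral
\cite[(6.17)]{HKM} diverges there. In that case the Dirichlet problem in
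$B_s\setminus\hat E$, where $E\subset B_s$, has a solution continuous up
to the boundary for all continuous data \cite[Theorem~6.27]{HKM}. The
converse is in \cite{KM}. Thickness passes to larger sets and is
preserved by translations and dilations. Closed balls are $p$-regular,
and so are points if $p>n$ \cite[Chapters~2 and~6]{HKM}.

If $E$ is $p$-regular, then so is $E+E'$ for every compact $E'$. Indeed,
a boundary point of $\widehat{E+E'}$ lies in some translate
$\hat E+z\subset\widehat{E+E'}$, and must be a boundary point of that
translate. In particular $E_\de$ is always $p$-regular, all compact sets
are $p$-regular when $p>n$, and $E_0$ is $n$-regular in
Theorem~\ref{thmA}(b).

For $p<n$ the variational capacity is
\[
\capp(E)=\inf\Bigl\{\int_{\R^n}|\nabla\phi|^p\,dx:
\phi\in C_0^\infty(\R^n),\ \phi\geq1\text{ on }E\Bigr\}.
\]
By truncation and mollification, one may instead take the infimum over
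compactly supported Lipschitz functions equal to $1$ near $E$. Hence
$\capp(E_\de)\to\capp(E)$ as $\de\to0$.

For $p\geq n$ put $\gamma=\sigma^{-1/(p-1)}$. The Green's function of
$E$ is the continuous function on $\R^n$ that vanishes on $E$, is
$p$-harmonic off $E$, and has the form
\[
\gamma\log|x|+1+k(x)\quad(p=n),\qquad
\gamma\xi^{-1}|x|^\xi+k(x)\quad(p>n),
\]
with $k$ bounded near infinity. For $p$-regular $E$ we show below that
it exists and is unique, and that $k$ has a limit $k(\infty)$. Following
\cite{ALSV,A}, set $\cC_n(E)=e^{-k(\infty)/\gamma}$ and, for $p>n$,
$\cC_p(E)=(-k(\infty))^{p-1}$. For any compact $E$ let
\[
\Phi_p(E)=
\begin{cases}
\capp(E)^{1/(n-p)},&p<n,\\
\lim_{\de\to0}\cC_n(E_\de),&p=n,\\
\cC_p(E)^{1/(p-n)},&p>n.
\end{cases}
\]

To treat the three ranges together we use the increasing functions
\begin{equation}\label{eq:F}
F_r(s)=
\begin{cases}
1-(s/r)^\xi,&p<n,\\
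\log(s/r),&p=n,\\
s^\xi-r^\xi,&p>n.
\end{cases}
\end{equation}
Here $r>0$, and $r=0$ is allowed if $p>n$. The function $F_r(|x|)$ is
$p$-harmonic for $x\neq0$ and vanishes for $|x|=r$. Put $F=F_1$ and
$\ell=\lim_{s\to\infty}F(s)\in\{1,\infty\}$. For each real $C$ we have
$F_r(s+C)/F(s)\to1$ as $s\to\infty$. It is also immediate from
\eqref{eq:F} and $\xi<1$ that
\begin{gather}
F_{r'}(s-C)\leq F_r(s+C)\ \text{ for all large }s
\quad\Longrightarrow\quad r'\geq r,\label{eq:order}\\
F_r-F_r(\rho)=\kappa F_\rho,\quad\text{where }
\kappa=(\rho/r)^\xi\text{ if }p<n\text{ and }\kappa=1\text{ if }p\geq n.
\label{eq:shift}
\end{gather}

\section{Basic facts and exterior functions}\label{sec:exterior}

\subsection{Basic facts}
We use the comparison principle, the strong maximum principle, and
Harnack's inequality \cite[Chapters~6 and~7]{HKM}, together with the
following standard interior results.

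\begin{itemize}
\item[(P1)] A locally bounded sequence of $p$-harmonic functions is
bounded in $C^{1,\beta}_{\rm loc}$ for some $\beta>0$ \cite{T}. So a
subsequence converges in $C^1_{\rm loc}$ to a $p$-harmonic function.

\item[(P2)] Where $\nabla u\neq0$, a $p$-harmonic function $u$ is real
analytic \cite{L,M} and satisfies
\[
\cL u:=\operatorname{trace}\bigl((I+(p-2)\nu\otimes\nu)D^2u\bigr)=0,
\qquad\nu=\nabla u/|\nabla u|.
\]
By the Schauder estimates \cite[Chapter~6]{GT}, the convergence in (P1)
is in $C^2$ near each point where the limit has nonzero gradient.

\item[(P3)] (Hopf's lemma.) If $u$ is $p$-harmonic near $x$, and
$u-u(x)$ has a strict sign in an open ball with $x$ on its boundary,
then $\nabla u(x)\neq0$. This follows by comparison with a radial
solution in a small annulus.

\item[(P4)] If $u\leq v$ are $p$-harmonic in a domain where
$\nabla u$ does not vanish, then $u<v$ or $u\equiv v$. Indeed, the
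gradients agree at a point where $u=v$. Near it $v-u$ solves a linear
uniformly elliptic equation, and so vanishes by
\cite[Theorem~3.5]{GT}.
\end{itemize}

\subsection{Regular sets}

\begin{definition}\label{def:exterior}
A continuous function $G:\R^n\to[0,\infty)$ is a \emph{continuous
exterior function of $E$, with radius $r$}, if it vanishes on $\hat E$,
is $p$-harmonic in $\Om_E$, and for some $C$ satisfies
\begin{equation}\label{eq:asymp}
F_r(|x|-C)\leq G(x)\leq F_r(|x|+C)\qquad\text{for large }|x|.
\end{equation}
\end{definition}

Such a function is positive in $\Om_E$ by the strong maximum principle.
If $G,G'$ belong to $E,E'$ and have radii $r,r'$, then
\begin{equation}\label{eq:mono}
\hat E\subset\hat{E'}\quad\Longrightarrow\quad G'\leq G
\ \text{ and }\ r\leq r'.
\end{equation}
To see this, note that $G'\leq(1+\ep)G$ holds on $\hat{E'}$ and near
infinity, hence everywhere. Let $\ep\to0$ and use \eqref{eq:order}. In
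particular $G$ and $r$ are unique. We denote them by $G_E$ and $r(E)$.

Let $\rho>r$ and $t=F_r(\rho)$. The set $K=\{G\leq t\}$ is compact, and
its complement has no bounded component by the maximum principle.
So \eqref{eq:shift} gives
\begin{equation}\label{eq:level}
\hat K=K,\qquad G_K=\kappa^{-1}(G-t)_+,\qquad r(K)=\rho.
\end{equation}

\begin{lemma}\label{lem:exist}
Every $p$-regular compact set $E\subset B_R$ has a continuous exterior
function. It satisfies \eqref{eq:asymp} with $C=2R$ for all $|x|>3R$.
\end{lemma}

\begin{proof}
For $j\geq2R$ let $h_j\in C(\bar B_j)$ equal $0$ on $\hat E$ and $1$ on
$\partial B_j$, and be $p$-harmonic in between. We claim that
\begin{equation}\label{eq:reflect}
h_j(x)\leq h_j(y)\qquad\text{if }x,y\in B_j\text{ and }|y|\geq|x|+2R.
\end{equation}
The half-space $H=\{z:|z-y|<|z-x|\}$ misses $B_R$. Hence reflection
$z\mapsto z^*$ in $\partial H$ maps $H\cap B_j$ into $B_j$, and
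$h_j(z^*)\leq h_j(z)$ on the boundary of $H\cap B_j$. On the open subset
of $H\cap B_j$ where $h_j(z^*)>h_j(z)$, both sides are $p$-harmonic, and
they agree on its boundary. That subset is therefore empty. As $y^*=x$,
the claim follows.

The functions $h_j/\max_{\partial B_{2R}}h_j$ are at most $h_{2R}$ in
$B_{2R}$, and are locally bounded elsewhere by Harnack's inequality. By
(P1), along some sequence $j\to\infty$ they converge to a function
$G\geq0$ that vanishes on $\hat E$, is $p$-harmonic in $\Om_E$, and has
maximum $1$ on $\partial B_{2R}$. It is continuous because
$G\leq h_{2R}$ in $B_{2R}$, and it inherits \eqref{eq:reflect}.

For $s>R$ let $m(s)$ and $M(s)$ be the minimum and maximum of $G$ on
$\partial B_s$. Comparison on annuli with affine functions of $F(|x|)$
shows that $m$ is a concave function of $F(s)$ and $M$ is a convex one.
Since $m\leq M$, a line separates their graphs. Thus
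$m\leq aF+b\leq M$ on $(R,\infty)$ for some real $a,b$. For $|x|>3R$,
\eqref{eq:reflect} now gives
\[
aF(|x|-2R)+b\leq M(|x|-2R)\leq G(x)\leq m(|x|+2R)\leq aF(|x|+2R)+b.
\]
So $a\geq0$. If $a=0$, then $G$ attains its positive maximum in $\Om_E$
and is constant there, which contradicts continuity at
$\partial\hat E$. Hence $a>0$.

It remains to see that $aF+b$ is a positive multiple of some $F_r$, for
then we divide $G$ by that factor. This is clear for $p=n$. For $p<n$ it
holds because the last display forces $a+b>0$. For $p>n$ and $z\in E$,
comparison gives $G(x)\leq(1+\ep)a|x-z|^\xi$ for every $\ep>0$, and so
also for $\ep=0$. Letting $x\to\infty$ yields $b\leq a$, as required.
\end{proof}

\subsection{Arbitrary compact sets}
For any compact $E$ we define, using \eqref{eq:mono}, the decreasing and
increasing limits
\[
r(E)=\lim_{\de\downarrow0}r(E_\de),\qquad
G_E=\lim_{\de\downarrow0}G_{E_\de}.
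\]
This agrees with the earlier notation. Indeed, suppose that $E$ has a
continuous exterior function $G$ with radius $r$, and let $K$ be as in
\eqref{eq:level}. For small $\de$ we have $E\subset E_\de\subset K$, so
$r\leq r(E_\de)\leq\rho$ and $\kappa^{-1}(G-t)_+\leq G_{E_\de}\leq G$.
Now let $\rho\downarrow r$.

By \eqref{eq:fill}, $E_\de$ and $(\hat E)_\de$ have the same filling.
So \eqref{eq:mono} extends to all compact sets. Changing variables in
Definition~\ref{def:exterior} and passing to the limit, we also get, for
$\rho>0$ and $a\in\R^n$,
\begin{equation}\label{eq:invariance}
r(\hat E)=r(E),\qquad r(\rho E+a)=\rho\,r(E),\qquad
G_{E+a}(x)=G_E(x-a).
\end{equation}

\begin{lemma}\label{lem:general}
Let $E\subset B_R$ be compact with $r=r(E)>0$, and let $G=G_E$.
\begin{itemize}
\item[(a)] $G$ is lower semicontinuous, vanishes on $\hat E$, and is
positive and $p$-harmonic in $\Om_E$. It satisfies \eqref{eq:asymp}, and
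$G\leq F_r(s+2R)<\ell$ on $\bar B_s$ for $s>3R$.
\item[(b)] If $t=F_r(\rho)$ is close enough to $\ell$, then $\{G<t\}$ is
open, $K=\{G\leq t\}$ is compact, and \eqref{eq:level} holds.
\item[(c)] The functions $G^\de=(G_{E_\de}-\de)_+$ are locally
Lipschitz, vanish near $\hat E$, increase to $G$ as $\de\downarrow0$,
and are bounded in $W^{1,p}_{\rm loc}(\R^n)$. In particular
$G\in W^{1,p}_{\rm loc}(\R^n)$.
\item[(d)] $\nabla G(x)=F_r'(|x|)\,(x/|x|+o(1))$ as $x\to\infty$.
Outside a large ball, $D^2G[h]>0$ for all nonzero $h\perp\nabla G$, and
the map $\Gamma=F_r^{-1}(G)\,\nabla G/|\nabla G|$ is a diffeomorphism
onto an open set.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\de$, Lemma~\ref{lem:exist} and the maximum principle give
the bounds in (a) for $G_{E_\de}$, with $r(E_\de)$ in place of $r$. Part
(a) follows from (P1) and the strong maximum principle. If
$t>F_r(6R)$, then $G<t$ on $B_{4R}$. Thus $\{G<t\}$ is open and
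$(G-t)_+$ is continuous, and the proof of \eqref{eq:level} applies. This
gives (b).

In (c) only the Sobolev bound needs comment. Let
$0\leq\chi\in C_0^\infty(\R^n)$. Testing the equation for $G_{E_\de}$
with $\chi^pG^\de$ and using H\"older's inequality, we get
\[
\int\chi^p|\nabla G^\de|^p\,dx\leq p^p\int G^p|\nabla\chi|^p\,dx.
\]

For (d), put $\varrho_s(x)=s^{-1}F_r^{-1}(G(sx))$. By \eqref{eq:asymp},
$\varrho_s(x)\to|x|$ locally uniformly in $\R^n\setminus\{0\}$ as
$s\to\infty$. The function $F(\varrho_s(x))$ is affine in $G(sx)$, hence
$p$-harmonic, so the convergence is in $C^2_{\rm loc}$ by (P1) and (P2).
This proves the claims about $\nabla G$ and $D^2G$. Moreover
$\Gamma(sx)/s=\varrho_s\nabla\varrho_s/|\nabla\varrho_s|\to x$ in
$C^1_{\rm loc}$. Hence $\|D\Gamma-I\|\leq1/4$ outside a large ball. Any
two points $x,y$ outside that ball are joined outside it by a path of
length at most $3|x-y|$, so $|\Gamma(x)-\Gamma(y)|\geq|x-y|/4$. The
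inverse function theorem completes the proof.
\end{proof}

\begin{lemma}\label{lem:capacity}
There is $c=c(n,p)>0$ such that $\Phi_p(E)=c\,r(E)$ for every compact
$E$. If $p=n$ and $E$ is $n$-regular, then $\cC_n(E)=\Phi_n(E)$.
\end{lemma}

\begin{proof}
First let $E$ be $p$-regular, $G=G_E$, and $r=r(E)$. If $p=n$, then
$\gamma G$ is a Green's function with $k(\infty)=-1-\gamma\log r$. If
$p>n$, then $\gamma\xi^{-1}G$ is one with
$k(\infty)=-\gamma\xi^{-1}r^\xi$. The comparison that proved
\eqref{eq:mono} shows that there is no other. Therefore
$\cC_n(E)=e^{1/\gamma}r$, and $\cC_p(E)=(\gamma/\xi)^{p-1}r^{p-n}$ for
$p>n$.

Let $p<n$. The field $V=|\nabla G|^{p-2}\nabla G$ is divergence free in
$\Om_E$. By Lemma~\ref{lem:general}(d), its flux through large spheres
is $J=\sigma|\xi|^{p-1}r^{n-p}$. For compactly supported Lipschitz
$\phi$ equal to $1$ near $E$, the divergence theorem applied to
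$(1-\phi)V$ gives
\begin{equation}\label{eq:flux}
-\int_{\Om_E}\langle V,\nabla\phi\rangle\,dx=J.
\end{equation}
Take $\phi=1$ where $G\leq\ep$, $\phi=0$ where $G\geq1-\ep$, and $\phi$
affine in $G$ in between. Then \eqref{eq:flux} reads
$\int_{\{\ep<G<1-\ep\}}|\nabla G|^p=(1-2\ep)J$. As $\ep\to0$ we obtain
$\capp(E)\leq J$ and $\int_{\Om_E}|\nabla G|^p=J$. For general $\phi$,
H\"older's inequality in \eqref{eq:flux} then gives
$\int|\nabla\phi|^p\geq J$. So $\capp(E)=J$.

For arbitrary $E$, apply these formulas to $E_\de$ and let $\de\to0$.
\end{proof}

\section{Proof of the inequalities in Theorem A}\label{sec:inequality}

From now on $\la_1,\la_2>0$, $\la_1+\la_2=1$, and
$E_0=\la_1E_1+\la_2E_2$. Sums run over $i=1,2$.

\subsection{The calculation at a contact point}

\begin{lemma}\label{lem:contact}
Let $x_0=\sum\la_ix_i$. Let $f$ be $C^2$ near $x_0$ and let $u_i$ be
$p$-harmonic near $x_i$, $i=1,2$. Suppose that the three functions have
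nonzero gradients and the same value at these points, and that
\[
f(\la_1y_1+\la_2y_2)\leq\max\{u_1(y_1),u_2(y_2)\}
\qquad\text{for $y_i$ near $x_i$.}
\]
Then the following hold, with derivatives taken at $x_0,x_1,x_2$.
\begin{itemize}
\item[(a)] $\nabla f=\al_1\nabla u_1=\al_2\nabla u_2$, where
$\al_1,\al_2>0$ and $\sum\la_i\al_i=1$.
\item[(b)] The function
$\Lambda(y_1,y_2)=f(\sum\la_iy_i)-\sum\la_i\al_iu_i(y_i)$ has a critical
point at $(x_1,x_2)$. Its Hessian form
\[
Q(h_1,h_2)=D^2f\bigl[\textstyle\sum\la_ih_i\bigr]
-\sum\la_i\al_iD^2u_i[h_i]
\]
is nonpositive on
$\cT=\{(h_1,h_2):\langle\nabla u_1,h_1\rangle=\langle\nabla u_2,h_2\rangle\}$.
This space contains $(\al_1e,\al_2e)$ for every $e\in\R^n$.
\item[(c)] $\cL f(x_0)\leq0$. If $\cL f(x_0)=0$, then
$Q(\al_1e,\al_2e)=0$ for every $e\in\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\{u_1\leq u_1(x_1)\}$ the function $y\mapsto f(\la_1y+\la_2x_2)$ has
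a local maximum at $x_1$. So $\nabla f=\al_1\nabla u_1$ with
$\al_1\geq0$, and $\al_1\neq0$ since $\nabla f\neq0$. The same holds for
$u_2$. It follows that $\nabla\Lambda(x_1,x_2)=0$ and
$(\al_1e,\al_2e)\in\cT$.

The hypersurface $\Sigma=\{u_1(y_1)=u_2(y_2)\}$ has tangent space $\cT$
at $(x_1,x_2)$. On $\Sigma$ the function $f(\sum\la_iy_i)-u_1(y_1)$ has
a local maximum at that point. Differentiating along $(\al_1e,\al_2e)$
with $e=\nabla f$ gives $\sum\la_i\al_i=1$. This function therefore
equals $\Lambda$ on $\Sigma$, and as $\nabla\Lambda(x_1,x_2)=0$ we get
$Q\leq0$ on $\cT$.

In particular the form
$e\mapsto Q(\al_1e,\al_2e)=D^2f[e]-\sum\la_i\al_i^3D^2u_i[e]$ is
nonpositive. The three gradients have a common direction $\nu$. By (P2),
the trace of this form against the positive definite matrix
$I+(p-2)\nu\otimes\nu$ is $\cL f(x_0)$. This proves (c).
\end{proof}

\subsection{Pointwise comparison}

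\begin{proposition}\label{prop:comparison}
If $r(E_1),r(E_2)>0$, then
\begin{equation}\label{eq:comparison}
G_{E_0}(\la_1x_1+\la_2x_2)\leq\max\{G_{E_1}(x_1),G_{E_2}(x_2)\}
\qquad\text{for all }x_1,x_2\in\R^n.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\de>0$ and $0<\ep<1/2$. Let $u_0,u_1,u_2$ be the continuous
exterior functions of $(E_0)_{2\de}$, $(E_1)_\de$, $(E_2)_\de$. Each is
$p$-harmonic where it is positive. Put
\[
f=\psi(u_0),\qquad\psi(s)=(1-\ep)s-\ep(1-e^{-s}).
\]
Then $\psi(0)=0$, and $\psi',\psi''>0$ on $[0,\infty)$. Call
$(x_0,x_1,x_2,t)$ \emph{admissible} if
\[
u_1(x_1)\leq t,\qquad u_2(x_2)\leq t,\qquad
d:=|x_0-\la_1x_1-\la_2x_2|\leq\de.
\]
It suffices to show that $f(x_0)\leq t$ for all admissible quadruples,
since \eqref{eq:comparison} then follows as $\ep\to0$ and $\de\to0$.

Suppose this fails. As $s=\max\{|x_1|,|x_2|\}\to\infty$,
Lemma~\ref{lem:general}(a) gives $t\geq(1-o(1))F(s)$ and
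$f(x_0)\leq(1-\ep+o(1))F(s)$. So the admissible quadruples with
$f(x_0)\geq t$ form a compact set, and $f(x_0)-t$ has a maximum $m>0$.
Among the maximizers take those with the least $d$, and among these take
one with the largest $|x_0|$. We have $u_0(x_0)>0$. Also $t>0$, since
otherwise \eqref{eq:fill} would put $x_0$ in the filling of
$\la_1(E_1)_\de+\la_2(E_2)_\de+\bar B_\de=(E_0)_{2\de}$.

Suppose first that $d=0$, so that small movements of the points preserve
$d\leq\de$. Then $u_0$ has a local maximum at $x_0$. Since $t$ cannot be
lowered, one of $u_1,u_2$, say $u_1$, is at least $t$ near its point.
By the strong maximum principle, $u_0$ is constant near $x_0$ and $u_1$
is constant near $x_1$. Thus $(x_0+\la_1h,x_1+h,x_2,t)$ is a maximizer
with $d=0$ for every small $h$. This contradicts the choice of $|x_0|$.

Hence $d>0$. By the minimality of $d$,
\begin{align*}
u_0(y)&<u_0(x_0)&&\text{if }\ |y-\la_1x_1-\la_2x_2|<d,\\
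u_1(y)&>t&&\text{if }\ |x_0-\la_1y-\la_2x_2|<d,\\
u_2(y)&>t&&\text{if }\ |x_0-\la_1x_1-\la_2y|<d.
\end{align*}
These conditions describe three open balls with $x_0,x_1,x_2$ on their
respective boundaries. So $u_1(x_1)=u_2(x_2)=t$ by continuity, and all
three gradients are nonzero by (P3). Now Lemma~\ref{lem:contact} applies
to $y\mapsto f(y+x_0-\sum\la_ix_i)-m$ and gives $\cL f(x_0)\leq0$. This
is impossible, because at $x_0$
\[
\cL f=\psi'(u_0)\,\cL u_0+(p-1)\psi''(u_0)|\nabla u_0|^2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(a)--(c)]
The cases $\la=0,1$ are trivial. By Lemma~\ref{lem:capacity} we must
prove
\begin{equation}\label{eq:BM}
r(E_0)\geq\bar r:=\la_1r(E_1)+\la_2r(E_2).
\end{equation}
Since $E_0$ contains a translate of $\la_iE_i$, we have
$r(E_0)\geq\la_ir(E_i)$ for $i=1,2$. So we may assume that both radii
are positive. The substitution
\begin{equation}\label{eq:normalize}
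E_i\mapsto E_i/r(E_i),\qquad\la_i\mapsto\la_ir(E_i)/\bar r
\qquad(i=1,2)
\end{equation}
replaces $E_0$ by $E_0/\bar r$, and reduces the claim to the case
$r(E_1)=r(E_2)=1$. Take $x_1=x_2$ in \eqref{eq:comparison}. Then
\eqref{eq:asymp} and \eqref{eq:order} give $r(E_0)\geq1$.
\end{proof}

\section{Proof of equality in Theorem A}\label{sec:equality}

Suppose that $r(E_1),r(E_2)>0$ and that equality holds in
\eqref{eq:BM}. After \eqref{eq:normalize} we have
\[
r(E_0)=r(E_1)=r(E_2)=1.
\]
In this section $u_i=G_{E_i}$ for $i=0,1,2$.

\subsection{Agreement near infinity}

\begin{lemma}\label{lem:decompose}
Every $x$ with $|x|$ large can be written as $x=\sum\la_ix_i$ with
$u_1(x_1)=u_2(x_2)=u_0(x)$.
\end{lemma}

\begin{proof}
Put $t=u_0(x)=F(\rho)$, which is close to $\ell$. By
Lemma~\ref{lem:general}, the three sets $K_i=\{u_i\leq t\}$ have radius
$\rho$, and $\nabla u_0\neq0$ on $\{u_0\geq t\}$. The set
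$K=\sum\la_iK_i$ lies in $K_0$ by \eqref{eq:comparison}, and
$r(K)\geq\rho$ by \eqref{eq:BM}. Thus $r(K)=\rho$, and $g=G_K$ is at
least $g_0=G_{K_0}=\kappa^{-1}(u_0-t)_+$.

Suppose that $g>g_0$ throughout $\Om_{K_0}$, and take $\tau<\ell$ close
to $\ell$. On the closed set $\{g_0\geq\tau\}$ the function $g$ is
continuous, exceeds $\tau$, and tends to $\ell$ at infinity. Hence
$\{g\leq\tau'\}\subset\{g_0\leq\tau\}$ for some $\tau'\in(\tau,\ell)$.
By Lemma~\ref{lem:general}(b) these sets have radii
$F_\rho^{-1}(\tau')>F_\rho^{-1}(\tau)$, contrary to \eqref{eq:mono}.

By (P4), therefore, $g=g_0$ in $\Om_{K_0}\subset\Om_K$. Since
$\nabla u_0(x)\neq0$, we have $x\in\partial\Om_{K_0}$, and $g$ tends to
$0$ as we approach $x$ within $\Om_{K_0}$. But $g$ is continuous and
positive in $\Om_K$. So $x\in\partial\Om_K\subset K$, which means that
$x=\sum\la_ix_i$ with $u_i(x_i)\leq t$. If $u_i(x_i)<t$ for some $i$,
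then $x_i$ is interior to $K_i$, and $x$ is interior to $K\subset K_0$.
This contradicts $x\in\partial\Om_{K_0}$.
\end{proof}

\begin{lemma}\label{lem:far}
There are $a_1,a_2\in\R^n$ with $\sum\la_ia_i=0$ such that
$u_1(x+a_1)=u_2(x+a_2)=u_0(x)$ for large $|x|$.
\end{lemma}

\begin{proof}
Let $x_i=Y_i(x)$ be the points given by Lemma~\ref{lem:decompose}. By
Lemma~\ref{lem:general}(a), they tend to infinity with $x$, and
$|Y_i(x)|-|x|$ is bounded. Let $\Gamma_i$ be the map of
Lemma~\ref{lem:general}(d) for $u_i$. By \eqref{eq:comparison},
Lemma~\ref{lem:contact} applies with $f=u_0$, and its part (a) gives
$\Gamma_i(Y_i(x))=\Gamma_0(x)$. Thus $Y_i=\Gamma_i^{-1}\circ\Gamma_0$ is
smooth outside a large ball.

Fix $x$ there, with the corresponding $\al_i,\Lambda,Q,\cT$. Fix
$e\in\R^n$, and put $h_i=DY_i(x)e$ and $k_i=h_i-\al_ie$. Differentiating
$\sum\la_iY_i(x)=x$ and $u_i(Y_i(x))=u_0(x)$ shows that
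$(h_1,h_2)\in\cT$ and
\[
\textstyle\sum\la_ik_i=0,\qquad\langle\nabla u_i(x_i),k_i\rangle=0.
\]
The function $\Lambda$ vanishes along the curve
$s\mapsto(Y_1(x+se),Y_2(x+se))$, which passes through its critical
point. Hence $Q(h_1,h_2)=0$. Also $Q(\al_1e,\al_2e)=0$ by
Lemma~\ref{lem:contact}(c). The zeros of a semidefinite form on $\cT$
make up a linear subspace, so
\[
0=Q(k_1,k_2)=-\textstyle\sum\la_i\al_iD^2u_i(x_i)[k_i].
\]
By Lemma~\ref{lem:general}(d), $k_1=k_2=0$. We have shown that
$DY_i(x)=\al_i(x)I$.

Equality of mixed derivatives now gives
$(\partial_j\al_i)e_k=(\partial_k\al_i)e_j$ for the coordinate vectors
$e_j,e_k$. As $n\geq2$, it follows that $\al_i$ is constant and
$Y_i(x)=\al_ix+a_i$. Finally $\al_i=1$ because $|Y_i(x)|-|x|$ is
bounded, and $\sum\la_ia_i=0$ because $\sum\la_iY_i(x)=x$.
\end{proof}

Replace $E_i$ by $E_i-a_i$ for $i=1,2$. This leaves $E_0$ unchanged, and
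now $u_0=u_1=u_2$ near infinity.

\subsection{Gradient lines}

\begin{proposition}\label{prop:flow}
The functions $u_0,u_1,u_2$ agree almost everywhere in $\R^n$. For every
$t>0$ the set $\{u_0<t\}$ has positive measure.
\end{proposition}

\begin{proof}
Write $u=u_0$ and $N=\hat E_0\cup\hat E_1\cup\hat E_2$. Let
\[
O=\{x\notin N:\ \nabla u(x)\neq0,\ \text{ and }
u_0=u_1=u_2\text{ near }x\}.
\]
This open set contains a neighbourhood of infinity, and the field
$V=|\nabla u|^{p-2}\nabla u$ is smooth and divergence free in it. We
need two more properties:
\begin{align}
\nabla u&=0\quad\text{on }\partial O\setminus N,\label{eq:boundary}\\
D^2u[\nabla u]&\leq0\quad\text{in }O.\label{eq:concave}
\end{align}
At a point of $\partial O\setminus N$ the three gradients agree by
continuity. If they were nonzero, the three functions would be analytic
in a ball about the point and equal on an open part of that ball. The
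point would then belong to $O$. This proves \eqref{eq:boundary}. Next
let $x\in O$ and $h\perp\nabla u(x)$. For small $s$,
\eqref{eq:comparison} gives
\[
u(x)\leq\max\{u(x+\la_2sh),\,u(x-\la_1sh)\},
\]
so $D^2u(x)[h]\geq0$. The equation $\cL u=0$ says that $(p-1)D^2u[\nu]$
is minus the trace of $D^2u$ on $\nu^\perp$. This proves
\eqref{eq:concave}.

Choose $T<\ell$ so close to $\ell$ that the sets $\{u_i\geq T\}$ lie in
$O$, and hence coincide. Their complement $D$ is a bounded open set with
smooth boundary $S=\{u=T\}$. Put $c=\min_S|\nabla u|>0$, and let
$d\mu=|V|\,d\mathcal H^{n-1}$ on $S$.

For $y\in S$ let $X(y,s)$, $0\leq s<\tau(y)$, be the maximal forward
solution in $O$ of
\[
\partial_sX=-V(X),\qquad X(y,0)=y.
\]
Along this curve,
\[
\partial_s|\nabla u|^2=-2|\nabla u|^{p-2}D^2u[\nabla u]\geq0,
\qquad
-\partial_su=|\nabla u|^p=|\nabla u|\,|\partial_sX|.
\]
Thus $|\nabla u|\geq c$ on the curve. Since $u\geq0$, we get
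$\tau(y)\leq T/c^p$, and the length of the curve is at most $T/c$. So
the curve has an endpoint, which lies in $\partial O$ by maximality. By
\eqref{eq:boundary} and the continuity of $\nabla u$ off $N$,
\emph{the endpoint lies in $N$}.

The map $X$ is injective, because solutions are unique and $u$ decreases
strictly along them. Its Jacobian is $|V(y)|$ at $s=0$, since $V$ is
normal to $S$, and it is independent of $s$, since $\nabla\cdot V=0$.
Hence $X$ maps $\{(y,s):y\in S,\ 0<s<\tau(y)\}$ diffeomorphically onto
an open set $U\subset D\cap O$, with $dx=ds\,d\mu(y)$. Also
$V\in L^{p/(p-1)}(U)$ by Lemma~\ref{lem:general}(c). So for every
locally Lipschitz function $\phi$ on $\R^n$ that vanishes on $N$,
\begin{equation}\label{eq:tube}
\int_U\langle V,\nabla\phi\rangle\,dx
=-\int_S\int_0^{\tau(y)}\partial_s\bigl[\phi(X(y,s))\bigr]\,ds\,d\mu(y)
=\int_S\phi\,d\mu.
\end{equation}
Take $\phi=\min\{u_0^\de,u_1^\de,u_2^\de\}$, with the approximations of
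Lemma~\ref{lem:general}(c). As $\de\downarrow0$ these functions stay
bounded in $W^{1,p}(D)$ and increase to $u$ on $U\cup S$. Their
gradients therefore tend weakly to $\nabla u$ in $L^p(U)$, and
\eqref{eq:tube} becomes
\begin{equation}\label{eq:energyU}
\int_U|\nabla u|^p\,dx=T\mu(S).
\end{equation}

On the other hand, for $i=0,1,2$ the function $u_i^\de$ vanishes near
$\hat E_i$, while $u_i$ is $p$-harmonic off $\hat E_i$ and equals $u$
near $S$. The divergence theorem gives
\[
\int_D|\nabla u_i|^{p-2}\langle\nabla u_i,\nabla u_i^\de\rangle\,dx
=\int_Su_i^\de\,d\mu.
\]
The same passage to the limit yields
\begin{equation}\label{eq:energyD}
\int_D|\nabla u_i|^p\,dx=T\mu(S).
\end{equation}
Since $u_i=u$ in $U$, \eqref{eq:energyU} and \eqref{eq:energyD} force
$\nabla u_i=0$ almost everywhere in $D\setminus U$, for $i=0,1,2$. The
rest of $\R^n$ lies in $O$. Hence $u_i-u\in W^{1,p}_{\rm loc}(\R^n)$ has
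zero gradient. It vanishes near infinity, and so almost everywhere.

Finally, if $u\geq t>0$ throughout $U$, then integration along the
curves gives $\int_U|\nabla u|^p\,dx\leq(T-t)\mu(S)$, contrary to
\eqref{eq:energyU}. So the open set $U\cap\{u<t\}$ is nonempty.
\end{proof}

\subsection{Convexity of the filled sets}

\begin{proof}[Proof of Theorem~\ref{thmA}(d)]
By Lemma~\ref{lem:capacity}, the identity in (d) is equality in
\eqref{eq:BM}. Assume that it holds, and dilate and translate the sets
as above. For $t>0$ let $C_t$ be the support of Lebesgue measure
restricted to $\{u_i<t\}$. By Proposition~\ref{prop:flow}, this closed
set is nonempty and is the same for $i=0,1,2$.

Let $u_1(y)<t$. By \eqref{eq:comparison}, the homothety
$z\mapsto\la_1y+\la_2z$ maps $\{u_2<t\}$ into $\{u_0<t\}$. Hence it maps
$C_t$ into $C_t$. Its iterates converge to $y$, so $y\in C_t$. It
follows that $C_t=\overline{\{u_1<t\}}$ and that
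$\la_1C_t+\la_2C_t\subset C_t$. Repeated averaging of two points of
$C_t$ gives a dense subset of the segment between them, so $C_t$ is
convex. By symmetry, also $C_t=\overline{\{u_2<t\}}$.

The function $u_i$ is lower semicontinuous with zero set $\hat E_i$.
Thus $\hat E_i\subset C_t\subset\{u_i\leq t\}$ for $i=1,2$, and
\[
\hat E_1=\bigcap_{t>0}C_t=\hat E_2
\]
is convex. Returning to the original sets, we find that their fillings
are convex and homothetic.

For the converse, let $\hat E_1$ be convex and
$\hat E_2=\rho\hat E_1+a$. By \eqref{eq:fill}, the set
\[
\la_1\hat E_1+\la_2\hat E_2=(\la_1+\la_2\rho)\hat E_1+\la_2a
\]
lies between $E_0$ and $\hat E_0$. So \eqref{eq:mono} and
\eqref{eq:invariance} give
$r(E_0)=(\la_1+\la_2\rho)\,r(E_1)=\la_1r(E_1)+\la_2r(E_2)$.
\end{proof}

\end{document}
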